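# Trace functions are unitary: a proof by reduction modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marché and Simon proved that when the trace function of a multiloop on a closed surface is expanded in the basis of multicurves, every extremal coefficient is $\pm1$. We give a short, elementary proof. Twisting a representation along a multicurve turns traces into Laurent polynomials whose degrees are intersection numbers. This works in every positive characteristic, so no prime can divide an extremal coefficient.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $\pi=\pi_1(S)$. A *multiloop* is a finite multiset $\alpha=\{\alpha_1,\dots,\alpha_r\}$ of free homotopy classes of non-contractible unoriented loops. A *multicurve* is a multiloop, possibly empty, that can be drawn without crossings. The geometric intersection number $i(\cdot,\cdot)$ is additive over components.

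For a commutative ring $R$ and a representation $\rho\colon\pi\to\mathrm{SL}_2(R)$, put
$$t_\alpha(\rho)=\prod_j\operatorname{tr}\rho(\alpha_j).$$
For $R=\mathbb C$, the functions $t_\nu$ indexed by multicurves form a basis of the ring of functions on the character variety [CM, Theorem 1.1]. So every multiloop has a unique finite expansion
$$t_\alpha=\sum_{\nu\text{ multicurve}}m_\nu\,t_\nu. \tag{1}$$
A multicurve $\mu$ with $m_\mu\neq0$ is *extremal* in $t_\alpha$ if there is a multicurve $\xi$ such that
$$i(\xi,\mu)>i(\xi,\nu)\quad\text{for all }\nu\ne\mu\text{ with }m_\nu\ne0. \tag{2}$$

**Theorem** (Marché–Simon [MS2]). *For every multiloop $\alpha$ and every multicurve $\mu$ extremal in $t_\alpha$, we have $m_\mu=\pm1$.*

This is the unitarity theorem, the first theorem of [MS2]. The results of that paper on Poisson brackets and symplectic structures are not treated here.

### Previous work

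The only proof of the general statement that I know is the original one, which I describe from its arXiv version. It is an induction on crossings, guided by a generic measured lamination. It rests on the following results.

1. Measured laminations define valuations that are monomial in the multicurve basis, and almost every lamination gives distinct lengths to distinct multicurves [MS1].
2. D. Thurston's smoothing lemma holds for multiloops in minimal position. It is reproved in [MS2] using translation lengths in real trees.
3. For an "acute" valuation, the two smoothings of a crossing have different lengths.
4. A filling lamination is acute if and only if its dual real tree is trivalent, if and only if it is maximal.
5. Maximal laminations have full measure.

More recently, Kapovich [K, Theorem 1.1] showed that the top homogeneous part of the Fricke polynomial of a nontrivial word in two letters is an explicit monomial with coefficient $\pm1$. This concerns one extremal term of a loop in a pair of pants.

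### What is new

The contribution of this note is a new proof, which uses none of items 1–5. It works directly with the multicurve $\xi$ in (2), with no genericity argument, and it never has to find the smoothing that produces $\mu$. The point is that the Theorem follows at once from the next statement.

For a Laurent polynomial $f$ in $z$, let $\deg f$ be the largest exponent occurring in $f$, with $\deg0=-\infty$.

**Proposition.** *For every multicurve $\xi$ and every prime $p$, there are a field $K$ of characteristic $p$ and a representation $\rho\colon\pi\to\mathrm{SL}_2(K[z^{\pm1}])$ such that*
$$\deg\operatorname{tr}\rho(\gamma)=i(\xi,\gamma)\qquad\text{for all }\gamma\in\pi\setminus\{1\}.$$

We deduce the Theorem in §2 and prove the Proposition in §3. Besides $2\times2$ linear algebra, we use only three textbook facts:

- Subgroups of free groups are free.
- Closed hyperbolic geodesics realize geometric intersection numbers.
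- The pieces obtained by cutting $S$ along disjoint simple closed geodesics have free fundamental groups, which inject into $\pi$.

The tools in §3 have precedents. Twisting is the construction of Fenchel–Nielsen and Goldman [G]. Charles and Marché [CM] read intersection numbers from the top Fourier modes of twisted $\mathrm{SU}(2)$ traces. Proving faithfulness by a leading term in a new variable is a method of Shalen [S]. Faithful two-dimensional representations of surface groups in characteristic $p$ are known [FLSS, B], though we construct our own. Testing corner coefficients one prime at a time is in the spirit of Cooper and Long's work on the $A$-polynomial [CL].

## 2. The Proposition implies the Theorem

We first recall why **the $m_\nu$ are integers and (1) holds over every commutative ring $R$.** For $A,B\in\mathrm{SL}_2(R)$ we have $B+B^{-1}=(\operatorname{tr}B)I$, hence
$$\operatorname{tr}A\,\operatorname{tr}B=\operatorname{tr}AB+\operatorname{tr}AB^{-1}.$$
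Draw $\alpha$ with finitely many transverse double points. At any one of them, the diagram and its two smoothings $\alpha',\alpha''$ have the forms $\{\gamma,\delta\}$, $\{\gamma\delta\}$, $\{\gamma\delta^{-1}\}$ in some order, the other components being unchanged. Thus $t_\alpha=\pm t_{\alpha'}\pm t_{\alpha''}$.

Repeat until no crossing remains, and replace each contractible circle by the factor $\operatorname{tr}I=2$. This expands $t_\alpha$ in multicurves with integer coefficients that depend on neither $R$ nor $\rho$. By uniqueness over $\mathbb C$, the expansion is (1).

**Proof of the Theorem.** Choose $\xi$ as in (2), and put $d=i(\xi,\mu)$. Let $p$ be a prime, and take $\rho$ from the Proposition. Degrees add under multiplication, so $\deg t_\beta(\rho)=i(\xi,\beta)$ for every multiloop $\beta$.

Evaluate (1) at $\rho$. The left side has degree $i(\xi,\alpha)$. On the right, every term with $\nu\ne\mu$ has degree less than $d$. The term $m_\mu t_\mu(\rho)$ has degree $d$ if $p\nmid m_\mu$, and vanishes otherwise. Therefore
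$$p\nmid m_\mu\iff i(\xi,\alpha)=d.$$
The condition on the right does not involve $p$. Since $m_\mu\ne0$, some prime does not divide $m_\mu$. Hence no prime does, and $m_\mu=\pm1$. $\square$

## 3. Proof of the Proposition

In this section $K$ is an algebraically closed field of characteristic $p$, and $D=\operatorname{diag}(z,z^{-1})$.

**Lemma 1.** *Let $n\ge1$. If $A_1,\dots,A_n\in\mathrm{SL}_2(K)$ have no zero entries and $e_1,\dots,e_n$ are nonzero integers, then*
$$\deg\operatorname{tr}\big(A_nD^{e_n}\cdots A_1D^{e_1}\big)=|e_1|+\dots+|e_n|.$$

*Proof.* Index rows and columns by $+1$ and $-1$. With $s_{n+1}=s_1$, the trace is
$$\sum_{s\in\{\pm1\}^n}z^{s_1e_1+\dots+s_ne_n}\prod_j(A_j)_{s_{j+1},s_j}.$$
The largest exponent occurs only for $s_j=\operatorname{sign}e_j$, and its coefficient is nonzero. $\square$

Fix any hyperbolic metric on $S$. Represent a multicurve $\xi$ by disjoint simple closed geodesics $c$ with multiplicities $w_c\ge1$. The *pieces* of $\xi$ are the components of $S$ cut along these geodesics.

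**Lemma 2.** *Suppose that $\sigma\colon\pi\to\mathrm{SL}_2(K)$ is injective on the fundamental group of each piece of $\xi$. Then there is an injective representation $\rho\colon\pi\to\mathrm{SL}_2(K[z^{\pm1}])$ with $\deg\operatorname{tr}\rho(\gamma)=i(\xi,\gamma)$ for all $\gamma\ne1$.*

*Proof.* If $M\in\mathrm{SL}_2(K)$ has a repeated eigenvalue, then $M=\pm(I+N)$ with $N^2=0$, so $M^{2p}=I$. If $\operatorname{tr}M=0$, then $M^2=-I$. On the other hand, $\sigma$ sends every non-contractible loop in a piece to a matrix of infinite order. Hence:

$(*)$ *The image under $\sigma$ of a non-contractible loop in a piece has distinct eigenvalues and nonzero trace.*

**The twist.** Let $V$ be the flat $K^2$-bundle (local system) on $S$ with monodromy $\sigma$. By $(*)$, its restriction to each curve $c$ of $\xi$ splits into two flat line bundles $L_c^+\oplus L_c^-$, the eigenlines of the monodromy around $c$.

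Extend scalars to $K[z^{\pm1}]$ and cut the bundle along each $c$. Reglue it so that crossing $c$ in a chosen direction multiplies $L_c^\pm$ by $z^{\pm w_c}$. This gluing map has determinant $1$ and commutes with transport along $c$. We therefore obtain a new flat bundle, with monodromy $\rho\colon\pi\to\mathrm{SL}_2(K[z^{\pm1}])$.

Now let $\gamma\ne1$.

**Case 1: $\gamma$ is freely homotopic into a piece.** The bundle is unchanged over that piece, so $\rho(\gamma)$ is conjugate to $\sigma(\gamma)$. By $(*)$, it is not the identity, and its trace is a nonzero constant. The degree is thus $0=i(\xi,\gamma)$.

**Case 2: $\gamma$ is not freely homotopic into a piece.** Its closed geodesic then crosses $\xi$ transversally, and is cut into consecutive arcs $\gamma_1,\dots,\gamma_n$ with $n\geq 1$. At each crossing, choose a basis of determinant $1$ for the fibre of $V$, with first vector in $L^+_c$ and second in $L^-_c$. In these bases the new monodromy around $\gamma$ is
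$$A_nD^{e_n}\cdots A_1D^{e_1}.$$
Here $A_j\in\mathrm{SL}_2(K)$ is transport in $V$ along $\gamma_j$, and $e_j=\pm w_c$ for the curve $c$ on which $\gamma_j$ starts. Geodesics realize intersection numbers, so $\sum|e_j|=i(\xi,\gamma)$.

We claim that no $A_j$ has a zero entry. Let $\gamma_j$ run in the piece $\Sigma$ from the curve $c$ to the curve $c'$, possibly with $c=c'$. Base $\pi_1(\Sigma)$ at the initial point of $\gamma_j$. Let $a$ be the loop around $c$. Let $b$ be the loop that follows $\gamma_j$, goes around $c'$, and returns along $\gamma_j$.

A zero entry of $A_j$ means that transport along $\gamma_j$ carries one of $L_c^\pm$ to one of $L_{c'}^\pm$. Then $\sigma(a)$ and $\sigma(b)$ have a common eigenline, so they generate a solvable group. Since $\sigma$ is injective on the free group $\pi_1(\Sigma)$, the subgroup $\langle a,b\rangle$ is both solvable and free, hence cyclic. So $a$ and $b$ have the same axis in the universal cover $\mathbb H^2$.

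But their axes are the lifts of $c$ and $c'$ through the two endpoints of a lift of $\gamma_j$. These are distinct, because a geodesic segment in $\mathbb H^2$ cannot meet a geodesic line transversally twice. This proves the claim.

Lemma 1 now gives $\deg\operatorname{tr}\rho(\gamma)=i(\xi,\gamma)>0$. In particular $\rho(\gamma)\ne I$. $\square$

**Proof of the Proposition.** An injective $\sigma$ satisfies the hypothesis of Lemma 2 for every $\xi$. So it suffices to embed $\pi$ in $\mathrm{SL}_2$ of some algebraically closed field of characteristic $p$. The same two lemmas provide this embedding.

Choose $u\in\overline{\mathbb F}_p\setminus\{0,-1\}$ and put
$$B=\begin{pmatrix}1&1\\u&u+1\end{pmatrix}.$$
Neither $B$ nor $B^{-1}$ has a zero entry. A nontrivial reduced word in $D$ and $BDB^{-1}$ is conjugate either to a nonzero power of $D$ or to a product of blocks $BD^eB^{-1}D^f$ with $e,f\ne0$. Its trace has positive degree, directly in the first case and by Lemma 1 in the second. So these two matrices generate a free group of rank $2$. It follows that the free group $F_g$ embeds in $\mathrm{SL}_2(K_1)$, where $K_1$ is an algebraic closure of $\overline{\mathbb F}_p(z)$.

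View $S$ as the double of a disc with $g$ holes, $P$, and give it a hyperbolic metric in which $\partial P$ is geodesic. Folding $S$ onto $P$ gives a representation
$$\pi\longrightarrow\pi_1(P)=F_g\hookrightarrow\mathrm{SL}_2(K_1)$$
that is injective on the fundamental group of each half. Apply Lemma 2 to the multicurve $\partial P$, with a new indeterminate $y$. It embeds $\pi$ in $\mathrm{SL}_2(K_1[y^{\pm1}])$, and hence in $\mathrm{SL}_2$ of an algebraic closure of $K_1(y)$. $\square$

This completes the proof of the Theorem.

## 4. Two remarks on the statement

**Measured laminations.** The body of [MS2] allows $\xi$ in (2) to be a measured lamination. As noted there, this defines the same extremal multicurves. Indeed, (2) consists of finitely many strict inequalities between continuous homogeneous functions of $\xi$, and weighted simple closed curves are dense in the space of measured laminations (W. Thurston; see [FLP]). This density is needed only to compare the two definitions.

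**The torus.** The background section of [MS2] also allows $g=1$. In that case the Proposition is immediate. The multicurve $\xi$ consists of $w\ge0$ copies of a simple curve $a$, which we complete to a basis $a,b$ of $\pi$. Take $K=\mathbb F_p(x,y)$ and
$$\rho(a)=\operatorname{diag}(x,x^{-1}),\qquad\rho(b)=\operatorname{diag}(yz^w,y^{-1}z^{-w}).$$
For $(k,l)\ne(0,0)$, the trace of $\rho(a^kb^l)$ is nonzero of degree $w|l|=i(\xi,a^kb^l)$. The argument of §2 then applies unchanged.
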